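# The Ginzburg–Landau energy of a corner at the de Gennes threshold: all angles and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two effective Ginzburg–Landau energies of a convex corner are known to join continuously at the de Gennes constant $\Theta_0$. We extend this to every opening angle in $(0,2\pi)$ and find the exact rate. For convex corners the rate is linear. For reflex corners the energy is asymptotic to an explicit multiple of $(\mu-\Theta_0)^{3/2}$, independent of the angle. For convex angles near $\pi$ we obtain the term of order $3/2$ on both sides of the threshold. We also prove the conjecture that the magnetic Neumann Laplacian on a reflex sector has no spectrum below $\Theta_0$.

## 1. Introduction

### 1.1. The two energies

Let $S$ be a sector with vertex $0$ and opening $\beta\in(0,2\pi)$. Put $S_R=S\cap\{|x|<R\}$, $d(x)=\operatorname{dist}(x,\partial S)$ and
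$$D=\nabla+\tfrac i2(-x_2,x_1),\qquad \mathcal H=\{u\in L^2(S):Du\in L^2(S)\}.$$
Let $\mu_\beta$ be the bottom of the spectrum of the Neumann realization of $-D^2$. Its essential spectrum starts at $\Theta_0\in(0,1)$ [B].

Recall from [FH, §3.2] that $\Theta_0=\min_\xi\lambda(\xi)$, where $\lambda(\xi)$ is the lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\mathbb R_+$. The minimum is non-degenerate and attained only at $\xi_0=\sqrt{\Theta_0}$. Moreover $\lambda(-\infty)=\infty$ and $\lambda(+\infty)=1$. Let $\varphi>0$ be the normalized ground state at $\xi_0$.

Write $\mu=\Theta_0+\delta$ and
$$\mathcal G_\delta[u;\Omega]=\int_\Omega |Du|^2-\mu|u|^2+\tfrac12|u|^4,\qquad \mathcal G_\delta[u]=\mathcal G_\delta[u;S].$$
With $u=\sqrt\mu\,\psi$, this is $\mu$ times the functional of [CGK]. For $\mu\le\Theta_0$, the *sector energy* of [BF] is given by $\mu E_{\rm sector}(\mu)=\inf_{\mathcal H}\mathcal G_\delta$.

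For $\Theta_0<\mu<1$, let $(f,\xi)$ with $f>0$ minimize
$$\int_0^\infty f'^2+(t-\xi)^2f^2-\mu f^2+\tfrac12f^4,$$
and let $e$ be the minimum [FH, §14.2]. In the notation of [CG1], $\xi=-\alpha_\star$.

On each edge take the direct orthonormal frame $(\tau,\mathbf n)$, with $\mathbf n$ pointing inward, and write $x=s\tau+t\mathbf n$. Then $s>0$ on one edge and $s<0$ on the other. We use these coordinates on the sets $S^\pm$ of points whose unique nearest boundary point lies on the open edge $\pm s>0$. There $t=d$. The rest of $S$ is the bisector $\Pi$ if $\beta\le\pi$, and a fan $\Sigma$ of opening $\beta-\pi$ if $\beta>\pi$. On $S^\pm$ set
$$\omega=\exp(i\xi s-ist/2),\qquad \omega_0=\exp(i\xi_0s-ist/2).$$

Let $W_L$ be the set of points whose nearest boundary point is within distance $L$ of the vertex, and let $\Gamma=W_L\cap\{d<\ell\}$. The *corner energy* of [CG1] is given by
$$\mu E_{\rm corner}(\mu)=\lim\Big(\min\{\mathcal G_\delta[u;\Gamma]:u=f(t)\omega\text{ on }S\cap\partial\Gamma\}-2Le\Big),\tag{1.1}$$
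where $1\ll\ell\ll L$ and $L$ is polynomially bounded in $\ell$. The limit is finite [CG1, Prop. 2.2].

Changes of size $O(\ell^{-\infty})$ in the data do not affect (1.1), since the minimizers have polynomially bounded norms. This covers computing $(f,\xi,e)$ on $(0,\ell)$, as in [CG1, CGK]; see [CGK, Lemma 2.1]. It also covers the datum on $\{d=\ell\}$, which is itself $O(\ell^{-\infty})$ and is understood to be smoothed between $S^+$ and $S^-$.

We study
$$G(\delta)=\begin{cases}\mu E_{\rm sector}(\mu),&\delta\le0,\\ \mu E_{\rm corner}(\mu),&\delta>0.\end{cases}$$

### 1.2. Previous results

Correggi, Giacomelli and Kachmar [CGK, Thm. 1.1, Cor. 1.2] considered $\beta<\pi$ under the assumption $\mu_\beta<\Theta_0$. They proved that $G$ is continuous at $0$, and that $G(0)$ is finite, negative and attained. Kachmar and Sundqvist [KS] then proved $\mu_\beta<\Theta_0$ for every $\beta<\pi$. Thus continuity, without a sharp rate, is known for all convex corners.

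For reflex corners it is conjectured that $\mu_\beta=\Theta_0$ [BF, Remark 1.1]. To our knowledge, both this and the behaviour of $G$ at $0$ have remained open. The different limit $\beta\to\pi$ at fixed $\mu$ is treated in [CG2].

### 1.3. New results

**Theorem 1.** *Let $\Omega$ be the complement of a closed convex planar set with non-empty interior. If $u,Du\in L^2(\Omega)$, then*
$$\int_\Omega|Du|^2\ge\Theta_0\int_\Omega|u|^2 .$$
*In particular, $\mu_\beta=\Theta_0$ for $\pi\le\beta<2\pi$.*

Define the universal constants
$$a=\xi_0\varphi(0)^2,\quad b=\int_0^\infty\varphi^4,\quad c=\sqrt{2a/b},\quad K_+=\frac{4\sqrt{2a}}{3b},\quad K_-=-\frac{8\sqrt a}{3b}.$$

**Theorem 2.** *The function $G$ is continuous at $0$ for every $\beta\in(0,2\pi)$. It vanishes near $0$ if $\beta=\pi$. For the other angles the following holds.*

**(a)** *If $\pi<\beta<2\pi$, then $G(\delta)=0$ for $\delta\le0$, and*
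$$G(\delta)=(K_++o(1))\,\delta^{3/2}\qquad(\delta\downarrow0).$$

**(b)** *If $0<\beta<\pi$, then $\|u_0\|_2^2$ attains a maximum $M_+$ and a minimum $M_->0$ over the minimizers $u_0$ of $\mathcal G_0$, and*
$$G(\delta)=G(0)-M_\pm\delta+o(\delta)\qquad(\delta\to0^\pm).$$

**(c)** *Suppose that $0<\beta<\pi$ and that $-D^2$ has only one eigenvalue below $\Theta_0$, counted with multiplicity. Then $u_0$ is unique up to a phase. The limit*
$$\zeta=\lim_{R\to\infty}\frac{R}{2c^2}\int_{S\setminus S_R}|u_0|^2$$
*exists and equals $0$ or $1$. With $M=\|u_0\|_2^2$,*
$$G(\delta)=G(0)-M\delta+\begin{cases}(K_++o(1))\,\delta^{3/2},&\delta\downarrow0,\\ (\zeta K_-+o(1))\,|\delta|^{3/2},&\delta\uparrow0.\end{cases}$$

**(d)** *There is $\beta_*<\pi$ such that, for $\beta_*<\beta<\pi$, the hypothesis of* (c) *holds and $\zeta=1$.*

For $\beta\in(\beta_*,2\pi)\setminus\{\pi\}$, the energy is therefore differentiable at $\Theta_0$, but not of class $C^{1,\gamma}$ for any $\gamma>1/2$. By (a), the ratio of the energies of any two reflex corners tends to $1$. So the formula $E_{\rm corner}=-(\pi-\beta)E_{\rm corr}(\mu)$, conjectured in [CG1] and disproved for convex corners in [CGK], also fails on the reflex range. We do not determine the full range of angles covered by (c).

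The main tool is a pointwise identity, Lemma 2.2. It builds on the energy splitting and cost function of Correggi and Rougerie [CR]. The additional point is that the geometry enters only through a term $X(d)\Delta d$ with $X>0$. The profiles in Section 6 are those of the mean-field theory of surface phase transitions [LR].

**Conventions.** We take $|\delta|$ small, and write $\rho=|u|^2$ and $q[u]=\|Du\|_2^2-\Theta_0\|u\|_2^2$. Constants are independent of $\delta$. They may depend on $\beta$, but in Sections 4 and 5 they are uniform for $\beta\in[\pi/2,\pi)$.

Fix smooth $\chi,\tilde\chi:\mathbb R\to[0,1]$ with $\chi^2+\tilde\chi^2=1$, such that $\chi=1$ on $(-\infty,1]$ and $\chi>0$ exactly on $(-\infty,2)$. We use the Landau bound $\|Dv\|_2\ge\|v\|_2$ for $v\in\mathcal H$ vanishing near $\partial S$.

## 2. The identity and Theorem 1

In this section $\delta\ge0$. For $\delta>0$ put $\varphi_\delta=f/\|f\|_2$. For $\delta=0$ put $f=0$, $\xi=\xi_0$ and $\varphi_0=\varphi$. With $w=t-\xi$, the Euler–Lagrange equations are
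$$-\varphi_\delta''+(w^2+f^2)\varphi_\delta=\mu\varphi_\delta,\qquad\varphi_\delta'(0)=0,\qquad\int_0^\infty w\varphi_\delta^2=0.\tag{2.1}$$
They give $e=-\frac12\int f^4$. Define
$$p=-\frac{\varphi_\delta'}{\varphi_\delta},\qquad h=\frac2{\varphi_\delta^2}\int_t^\infty w\varphi_\delta^2,\qquad H=\int_0^th,\qquad X=p-wh .$$

**Lemma 2.1.**

(i) *As $\delta\downarrow0$, we have $\|f\|_2^2\sim\delta/b$, $\xi-\xi_0=o(\sqrt\delta)$, and $\varphi_\delta\to\varphi$ in $C^2_{\rm loc}$.*

(ii) *$h'=2(hp-w)$, $\ h=p^2-w^2+\mu-\frac12f^2$, and $X'=-\frac12f^2-wh'$.*

(iii) *$h(0)=X(0)=0$, and for $t>0$,*
$$0<h<1,\quad 0<X\le C\min(t,1/t),\quad |p|\le C(1+t),\quad\varphi_\delta\le Ce^{-w^2/2}.$$
*On compact sets, $\varphi_\delta$ and $1-h$ have positive lower bounds independent of $\delta$.*

(iv) *For $\delta=0$, $\int(1-h^2)\varphi^2=\int(1-2wH)\varphi^2=a$.*

*Proof.* (i) By (2.1),
$$\Theta_0\le\lambda(\xi)\le\int\varphi_\delta'^2+w^2\varphi_\delta^2=\mu-\|f\|_2^2\|\varphi_\delta\|_4^4 .$$
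Hence $\xi\to\xi_0$, $\varphi_\delta\to\varphi$ in $H^1$, and $\|f\|_2^2\le(1+o(1))\delta/b$. The trial pair $(\sqrt{\delta/b}\,\varphi,\xi_0)$ gives $\int f^4=-2e\ge\delta^2/b$. Thus $\|f\|_2^2\sim\delta/b$ and $\lambda(\xi)-\Theta_0=o(\delta)$. Non-degeneracy gives the claim on $\xi$, and (2.1) gives convergence in $C^2_{\rm loc}$.

(ii) The first formula is immediate. After multiplication by $\varphi_\delta^2$, both sides of the second vanish at infinity and have derivative $-2w\varphi_\delta^2$. Finally, $p'=p^2-w^2+\mu-f^2=h-\frac12f^2$, which gives the third.

(iii) The function $h\varphi_\delta^2$ vanishes at $0$ and $\infty$, and first increases, then decreases. So $h>0$. From (2.1),
$$(p-w)\varphi_\delta=e^{w^2/2}\int_t^\infty(1-\mu+f^2)e^{-w^2/2}\varphi_\delta,\qquad(1-h)\varphi_\delta^2=2\int_t^\infty(p-w)\varphi_\delta^2 .$$
Hence $p>w$ and $h<1$, and $\varphi_\delta e^{w^2/2}$ decreases. For $w\ge1$ the same formulas then give $p-w\le C/w$ and $1-h\le C/w^2$. The bound on $p$ bounds $\varphi_\delta$ from below on compact sets, and the formulas then bound $1-h$ from below.

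Since $X=(p-w)+w(1-h)$, we have $X>0$ for $w\ge0$ and $X\le C/w$ for $w\ge1$. If $\delta=0$, then $p'=h>0$, so $X=p-wh>0$ also for $0<t<\xi_0$. In that case $X'(0)=2\xi_0^2>0$. As $\delta\downarrow0$, $X$ converges in $C^1_{\rm loc}$, and always $X(0)=0$. So positivity persists for small $\delta$.

(iv) Here $H=p$. Integrating by parts twice,
$$\int h^2\varphi^2=\int2wH\varphi^2=-\int w(\varphi^2)'=1-\xi_0\varphi(0)^2.\qquad\square$$

In a planar domain, we evaluate these functions at the distance $d$ to the boundary. Almost everywhere, let $\mathbf n=\nabla d$ and complete it to a direct orthonormal frame $(\tau,\mathbf n)$. Put
$$y=D_\tau u+iwu,\qquad z=D_{\mathbf n}u+pu,$$
$$P_\delta[u]=|y|^2+|z|^2+2h\operatorname{Im}(\bar yz)=(1-h^2)|y|^2+|z+ihy|^2 .$$
We abbreviate $P=P_0$. Note that $P_\delta[u]\ge(1-h)(|y|^2+|z|^2)$. For real $g$,
$$P_\delta[gu]^{1/2}\le|g|P_\delta[u]^{1/2}+|\nabla g||u|.$$

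**Lemma 2.2.** *For smooth $u$, with $j=\operatorname{Im}(\bar uDu)$, we have almost everywhere*
$$|Du|^2+(f^2-\mu)\rho=P_\delta[u]-\operatorname{curl}(hj)-\nabla d\cdot\nabla(X\rho).\tag{2.2}$$

*Proof.* Since $[D_1,D_2]=i$, we have $\operatorname{curl}j=2\operatorname{Im}(\overline{D_\tau u}D_{\mathbf n}u)+\rho$. Therefore
$$|y|^2+|z|^2=|Du|^2+(w^2+p^2)\rho+2wj_\tau+p\,\partial_{\mathbf n}\rho,$$
$$2\operatorname{Im}(\bar yz)=\operatorname{curl}j-\rho-2pj_\tau-w\,\partial_{\mathbf n}\rho-2wp\rho .$$
Also $\operatorname{curl}(hj)=h\operatorname{curl}j-h'j_\tau$, and $h'=2(hp-w)$. Thus
$$P_\delta[u]=|Du|^2+\operatorname{curl}(hj)+\partial_{\mathbf n}(X\rho)+(w^2+p^2-2hwp-h-X')\rho .$$
By Lemma 2.1(ii), the last bracket equals $f^2-\mu$. $\square$

**Proof of Theorem 1.** By density, take $u\in C_c^\infty(\mathbb R^2)$. Integrate (2.2) over $\Omega$, with $\delta=0$. Extended by zero outside $\Omega$, both $hj$ and $X\rho$ are Lipschitz with compact support, because $h(0)=X(0)=0$. So the curl integrates to zero.

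The distance to a convex set is a convex function on $\mathbb R^2$, so $\Delta d\ge0$ as a distribution. Since $X\rho\ge0$, we get $-\int\nabla d\cdot\nabla(X\rho)\ge0$. Finally $P[u]\ge0$. This proves the inequality, and $\mu_\beta\le\Theta_0$ holds for every angle. $\square$

In the sector, $\nu=\Delta d$ is the measure
$$\nu=|x|^{-1}1_\Sigma\,dx\quad(\beta>\pi),\qquad\nu=-2\cos(\beta/2)\cdot(\text{length on }\Pi)\quad(\beta\le\pi).$$
The same integration, extended by density and the trace theorem for $|v|$, gives
$$q[v]+\int_S(f^2-\delta)|v|^2=\int_SP_\delta[v]+\int X|v|^2d\nu\qquad(v\in\mathcal H).\tag{2.3}$$

## 3. The renormalized energy

Let $\gamma=\frac12\tan(\beta/8)$. Put $\theta=\chi(t/(\gamma|s|))$ on $S^\pm$, and $\theta=0$ elsewhere. For $\delta>0$ let
$$U=\tilde\chi(|s|)\,\theta f(t)\omega.$$
Given constants $\vartheta_\pm$, let $U^\vartheta=e^{i\vartheta_\pm}U$ on $S^\pm$. On $U^\vartheta+\mathcal H$ define
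$$\mathcal F_\delta[u]=\int_S\Big(P_\delta[u]+\tfrac12(\rho-f^2)^2\Big)+\int X\rho\,d\nu+c_\beta\int_0^\infty tf^4.\tag{3.1}$$
Here $c_\beta=\cot(\beta/2)$ for $\beta\le\pi$, and $c_\beta=(\pi-\beta)/2$ for $\beta>\pi$. The last term is $O(\delta^2)$. By (2.3), $\mathcal F_\delta$ is continuous with respect to the norm of $\mathcal H$.

For $\delta\le0$ we put $U=0$ and $\mathcal F_\delta=\mathcal G_\delta$, and use the one-dimensional profiles belonging to $\delta=0$.

**Lemma 3.1.** *We have $G(\delta)=\inf_{U+\mathcal H}\mathcal F_\delta$. Moreover, $G(\delta)\le\mathcal F_\delta[u]$ for all $u\in U^\vartheta+\mathcal H$.*

*Proof.* Only $\delta>0$ needs proof. Let $u=U^\vartheta+v$ with $v\in C_c^\infty(\mathbb R^2)$, and integrate (2.2) over $W_L$ for large $L$. There are no lateral boundary terms, because there $j_{\mathbf n}=0$ and $\mathbf n$ is tangent to the boundary. Also
$$-\tfrac12\int_{W_L}f(d)^4=2Le+c_\beta\int tf^4+o(1).$$
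Hence
$$\mathcal F_\delta[u]=\lim_{L\to\infty}\big(\mathcal G_\delta[u;W_L]-2Le\big).\tag{3.2}$$

In (1.1) we may use $U$ as the boundary datum. If $v\in\mathcal H$ vanishes outside $\Gamma$, then (3.2) and density give
$$\mathcal G_\delta[U+v;\Gamma]-\mathcal G_\delta[U;\Gamma]=\mathcal F_\delta[U+v]-\mathcal F_\delta[U].$$
Furthermore $\mathcal G_\delta[U;\Gamma]-2Le\to\mathcal F_\delta[U]$, and every $v$ of bounded support is eventually admissible. This proves the first claim.

For the second, take $v\in C_c^\infty$ and replace $U^\vartheta$ by $e^{i\vartheta_\pm\chi(|s|/R)}U$. The new function lies in $U+\mathcal H$, and (3.1) changes by $O(1/R)$. Conclude by density. $\square$

If $\beta=\pi$ and $\delta>0$, then $\mathcal F_\delta\ge0=\mathcal F_\delta[f\omega]$, so $G(\delta)=0$. If $\beta\ge\pi$ and $\delta\le0$, then $G(\delta)=0$ by Theorem 1. From now on $\beta\neq\pi$.

## 4. Functions varying slowly along the edges

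Put $N_\delta[v]^2=\int_SP_\delta[v]+\int_{S_1}|v|^2$ and $N=N_0$.

**Lemma 4.1.** *There are $T_0,R_0\ge1$ such that the following hold for $v\in\mathcal H$.*

(a) *If $g$ is real, bounded, Lipschitz and supported in $\{d\ge T_0\}$, then*
$$\|gv\|_{\mathcal H}^2\le C\int\big(g^2P_\delta[v]+|\nabla g|^2|v|^2\big).$$

(b) $\int_{\{d<T\}}\big|\nabla\big(|v|/\varphi_\delta(d)\big)\big|^2\le C_T\int P_\delta[v]$.

(c) $\int_S(1+|x|^2)^{-1}|v|^2\le CN_\delta[v]^2$.

(d) *If $\beta<\pi$, then $\int_\Pi|v|^2\le CN_\delta[v]^2$.*

(e) *If $v=0$ on $S_R$ and $R\ge R_0$, then*
$$\int P_\delta[v]+\int X|v|^2d\nu\ge(1-C/R)\int P_\delta[v]\ge\tfrac12\int P_\delta[v].$$
*This also holds for $v\in U+\mathcal H$.*

*Proof.* (a) The Landau bound, (2.3) and $X\le C/d$ give
$$(1-\mu)\|D(gv)\|_2^2\le\int P_\delta[gv]+CT_0^{-2}\|gv\|_2^2 .$$
For large $T_0$ the last term is absorbed.

(b) We have $\operatorname{Re}(\bar vy)=|v|\partial_\tau|v|$ and $\operatorname{Re}(\bar vz)=|v|(\partial_{\mathbf n}+p)|v|$. So $\varphi_\delta^2|\nabla(|v|/\varphi_\delta)|^2\le|y|^2+|z|^2$.

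(c) The layer $\{d<2T_0\}$ is bi-Lipschitz equivalent to a strip. On it the estimate follows from (b), Poincaré's inequality and the one-dimensional Hardy inequality. For the rest apply (a) to $g=\tilde\chi(d/T_0)(R^2+|x|^2)^{-1/2}$. We have
$$|\nabla g|\le g/R+C(1+|x|)^{-1}1_{\{d<2T_0\}},$$
and the first term is absorbed for a large fixed $R$.

(d) Let $g=\tilde\chi(d/T_0)\,d/(|x|\sin(\beta/2))$. Then $g=1$ on $\Pi\cap\{d\ge2T_0\}$ and $|\nabla g|\le C/(1+|x|)$. By (a) and (c), $\|gv\|_{\mathcal H}\le CN_\delta[v]$. Apply the diamagnetic and trace inequalities to $gv$. Near the vertex use (b), (c) and the trace inequality.

(e) For $\beta>\pi$ we have $\nu\ge0$. For $\beta<\pi$ use (d) and $X\le C/R$ on $\Pi\setminus S_R$. If $v\in U+\mathcal H$, apply the result to $\chi(|x|/R')v$ and let $R'\to\infty$, using $\int_{S_{2R'}}|v|^2=O(R')$. $\square$

Given $\varepsilon=\varepsilon_n\to0$, we use the slow variable $\sigma=\varepsilon s\in\mathbb R$. We write $v_n\rightsquigarrow B$ if, for all $0<\eta<\Lambda$,
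$$\varepsilon^{-1}\int_{\eta<\varepsilon|x|<\Lambda}\big|v_n-\varepsilon B(\varepsilon s)\varphi(t)\omega_0\big|^2\to0.\tag{4.1}$$
The comparison function is taken to be zero on $\Sigma$. Thus $\varepsilon^{-1}\bar\omega_0v_n\to B\varphi$ in $L^2(d\sigma\,dt)$ on the rescaled annuli. In this definition and the next lemma, the angle is either fixed or varies in $[\pi/2,\pi)$.

**Lemma 4.2.** *Suppose $N[v_n]^2\le C\varepsilon^3$. Then, along a subsequence, $v_n\rightsquigarrow B$, where $B'\in L^2(\mathbb R)$ and $B(0)=0$. Moreover, (4.1) holds with $\eta=0$, and*
$$\liminf\varepsilon^{-3}\int_{\eta<\varepsilon|x|<\Lambda}P[v_n]\ge a\int_{\eta<|\sigma|<\Lambda}|B'|^2 .$$

*Proof.* On $S^\pm$ write $v_n=\varepsilon\varphi\omega_0Z_n(\sigma,t)$. Then
$$\varepsilon^{-3}P[v_n]\,dx=\varphi^2\Big((1-h^2)|\partial_\sigma Z_n|^2+|\varepsilon^{-1}\partial_tZ_n+ih\,\partial_\sigma Z_n|^2\Big)d\sigma\,dt .$$
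Lemma 4.1(c) gives
$$\iint\frac{\varphi^2|Z_n|^2}{\varepsilon^2+\sigma^2+\varepsilon^2t^2}\,d\sigma\,dt\le C.$$
So $Z_n$ is bounded in $H^1$ on compact subsets of $(\mathbb R\setminus\{0\})\times[0,\infty)$, and $\partial_tZ_n\to0$ there. A subsequence converges locally, weakly in $H^1$ and strongly in $L^2$, to a function $B(\sigma)$. Lower semicontinuity and Lemma 2.1(iv) give the inequality and $B'\in L^2$. Also $B/\sigma\in L^2$, so $B(0\pm)=0$.

It remains to exclude loss of mass. By Lemma 4.1(c),
$$\varepsilon^{-1}\int_{S_{r/\varepsilon}}|v_n|^2\le C(\varepsilon^2+r^2)\qquad(r>0).$$
Lemma 4.1(a), with $g=\tilde\chi(d/T)\chi(\varepsilon|x|/\Lambda)$, then gives
$$\varepsilon^{-1}\int_{S_{\Lambda/\varepsilon}\cap\{d>2T\}}|v_n|^2\le C_\Lambda(\varepsilon^2+T^{-2}).$$
Taking $r$ small and $T$ large proves (4.1) with $\eta=0$. $\square$

Conversely, let $B$ be smooth, zero near $0$, and constant near $\pm\infty$. Define its *lift*
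$$\mathcal L_\varepsilon B=\theta\,\varphi_\delta(t)\,\omega\,\big(B(\varepsilon s)-i\varepsilon H(t)B'(\varepsilon s)\big).$$
It satisfies the magnetic Neumann condition, because $\varphi_\delta'(0)=h(0)=0$. For $\delta\ge0$ and any smooth $Z(s,t)$,
$$(-D^2-\mu+f^2)(\varphi_\delta\omega Z)=\varphi_\delta\omega\big(-Z_{ss}-\varphi_\delta^{-2}(\varphi_\delta^2Z_t)_t+2iwZ_s\big).$$
Using $(h\varphi_\delta^2)'=-2w\varphi_\delta^2$, we obtain
$$(-D^2-\mu+f^2)\mathcal L_\varepsilon B=\varepsilon^2\varphi_\delta\omega\big(-(1-2wH)B''+i\varepsilon HB'''\big)+O(\varepsilon^\infty).\tag{4.2}$$
The definition of $P_\delta$ gives
$$P_\delta[\mathcal L_\varepsilon B]=\varepsilon^2\varphi_\delta^2\big((1-h^2)|B'-i\varepsilon HB''|^2+\varepsilon^2h^2H^2|B''|^2\big)+O(\varepsilon^\infty).\tag{4.3}$$
The errors are measured in $L^1\cap L^\infty$. They come from $\theta$, and are supported where $t\ge\gamma|s|\ge C^{-1}/\varepsilon$.

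## 5. Estimates for minimizers

For $\delta\ne0$ put $\varepsilon=|\delta|^{1/2}$. Let $u_\delta$ minimize $\mathcal F_\delta$ among the functions equal to $U$ outside $S_L$. By Lemma 3.1, we can choose $L\ge\delta^{-2}$ so large that
$$\mathcal F_\delta[u_\delta]\le G(\delta)+\delta^2 .$$
This is an ordinary Ginzburg–Landau problem on $S_L$, so the minimizer exists. For $\delta=0$, let $u_0$ be any minimizer of $\mathcal G_0$, and put $\rho_0=|u_0|^2$ and $L=\infty$. If $\beta>\pi$, then $u_0=0$.

Truncation gives $|u_\delta|\le1$. Let $g$ be real, bounded, Lipschitz and zero outside $S_L$. Testing the equation of $u=u_\delta$ with $g^2u$ gives
$$\int|D(gu)|^2-\mu g^2\rho+g^2\rho^2=\int|\nabla g|^2\rho .\tag{5.1}$$
In particular, $q[u_0]=-\int\rho_0^2$ and $G(0)=-\frac12\int\rho_0^2$.

**Lemma 5.1.** *For $1\le R\le L/4$, with $\delta_+=\max(\delta,0)$,*
$$\int_{S_{2R}\setminus S_R}|u_\delta|^2\le C(R^{-1}+\delta_+R).\tag{5.2}$$
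*For all $R\ge1$,*
$$\int_{S\setminus S_R}\rho_0\le CR^{-1},\qquad\int_{S\setminus S_R}\rho_0^2\le CR^{-3}.\tag{5.3}$$

*Proof.* We may assume $R\ge2R_0$. Take a cutoff $0\le k\le1$, equal to $1$ on the annulus, supported in $R/2<|x|<3R$, with $|\nabla k|\le C/R$. Put $I_1=\int k^4\rho$ and $I_2=\int k^8\rho^2$.

By (2.3) and Lemma 4.1(e), $q[k^4u]\ge0$. So (5.1) with $g=k^4$ gives
$$I_2\le C(R^{-2}+\delta_+)I_1.$$
Next use (5.1) with $g=k^2\tilde\chi(d)$, together with the Landau bound and $\rho\le1$:
$$I_1\le C\int_{\{d<2\}}k^4\rho+CR^{-2}\int k^2\rho\le C(RI_2)^{1/2}+CR^{-1}I_1^{1/2}.$$
These two inequalities give (5.2). For $\delta=0$ they also give $I_2\le CR^{-3}$. Summing over dyadic annuli gives (5.3). $\square$

**Lemma 5.2.** *Fix $\Lambda\ge1$, and put $\chi_1=\chi(\varepsilon|x|/\Lambda)$ and $u=u_\delta$. For small $\delta\neq0$, with $C$ independent of $\Lambda$,*
$$G(\delta)\ge q[\chi_1u]+\int\chi_1^2\big(\tfrac12\rho^2-\delta\rho+\tfrac12f^4\big)-C\varepsilon^3/\Lambda-C\varepsilon^4 .$$

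*Proof.* Let $\chi_2=\tilde\chi(\varepsilon|x|/\Lambda)$. We have the pointwise localization formula
$$P_\delta[u]=P_\delta[\chi_1u]+P_\delta[\chi_2u]-(|\nabla\chi_1|^2+|\nabla\chi_2|^2)\rho .$$
By (5.2), the integral of the last term is $O(\varepsilon^3/\Lambda)$. For $\delta>0$, split (3.1) accordingly. The part containing $\chi_2$ is non-negative by Lemma 4.1(e). Applying (2.3) to the part containing $\chi_1$ gives the claim. For $\delta<0$, localize $q$ in the same way and use $q[\chi_2u]\ge0$. $\square$

We next determine the behaviour of $u_0$ at infinity.

**Lemma 5.3.** *Let $u_n$ be minimizers of $\mathcal G_0$, for a fixed angle $\beta<\pi$ or for angles in $[\pi/2,\pi)$. Let $\varepsilon=\varepsilon_n\to0$ be arbitrary. Suppose $0<\kappa_n\to\kappa\in[0,\infty)$ and*
$$R\int_{S\setminus S_R}|u_n|^2\le C\kappa_n\qquad(R\ge1).$$
*Then $\kappa_n^{-1/2}u_n\rightsquigarrow A$ along a subsequence. On each half-line, either $A=0$, or $\kappa>0$ and*
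$$A=\frac{c\,e^{i\vartheta}}{\sqrt\kappa\,(|\sigma|+\sigma_0)}\quad\text{with }\vartheta\in\mathbb R,\ \sigma_0\ge0 .$$
*Moreover, locally uniformly in $r>0$,*
$$\frac1{\kappa_n\varepsilon}\int_{S^\pm\setminus S_{r/\varepsilon}}|u_n|^2\to\int_{\pm\sigma>r}|A|^2.\tag{5.4}$$

*Proof.* Let $g=\tilde\chi(\varepsilon|x|/\eta)$. By (5.1) and Lemma 4.1(e),
$$N[gu_n]^2+\int g^2|u_n|^4\le C_\eta\kappa_n\varepsilon^3 .$$
Lemma 4.2 and a diagonal argument give the limit $A$. The assumed tail bound gives (5.4), and $A\in H^1(\{|\sigma|>\eta\})$ for every $\eta>0$.

On the rescaled annuli, $\varepsilon^{-2}|u_n|^2$ is bounded in $L^2(d\sigma\,dt)$ and converges in $L^1$ to $\kappa|A|^2\varphi^2$. Hence it converges weakly in $L^2$. Test $(-D^2-\Theta_0+|u_n|^2)u_n=0$ against $\mathcal L_\varepsilon B$, with $\delta=0$ and $B\in C_c^\infty(\mathbb R\setminus\{0\})$, and divide by $\kappa_n^{1/2}\varepsilon^2$. By (4.2) and Lemma 2.1(iv), the limit is
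$$aA''=\kappa b|A|^2A .$$

On each half-line, $\operatorname{Im}(\bar AA')$ and $a|A'|^2-\frac12\kappa b|A|^4$ are constant. They are integrable at infinity, so they vanish. If $A\not\equiv0$, then $A$ has no zeros, its phase is constant, and $1/|A|$ is affine with slope of modulus $\sqrt\kappa/c$. Decay at infinity gives the stated form. $\square$

**Proposition 5.4.** *Let $\beta<\pi$, and let $u_0$ be any minimizer of $\mathcal G_0$. On either edge,*
$$m(R)=c^{-2}R\int_{S^\pm\setminus S_R}\rho_0$$
*tends to $0$ or to $1$. For each $m_0\in(0,1)$ there is $R(m_0)$ such that, if $m(R)\ge m_0$ for one $R\ge R(m_0)$, then the limit is $1$. This radius is uniform in $u_0$ and in $\beta\in[\pi/2,\pi)$.*

*Proof.* Apply Lemma 5.3 with $\kappa_n=1$ and $\varepsilon_n=1/R_n$, where $R_n\to\infty$. Along a subsequence, $m(rR_n)\to r/(r+\sigma_0)$ with $\sigma_0\in[0,\infty]$. Put $T_r(m)=rm/(1+(r-1)m)$. As $R\to\infty$, we conclude, with the stated uniformity, that
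$$\limsup m(R)\le1,\qquad\sup_{1\le r\le2}|m(rR)-T_r(m(R))|\to0 .\tag{5.5}$$

The map $T_2$ is increasing and $T_2(m_0)>m_0$. So for large $R$, the inequality $m(R)\ge m_0$ implies $m(2R)\ge m_0$. Then $l=\liminf_km(2^kR)$ satisfies $l\ge m_0$ and $l\ge T_2(l)$, whence $l=1$. By (5.5), $m\to1$. If this happens for no $m_0>0$, then $m\to0$. $\square$

Call an edge *active* if $m\to1$. Every sequence $\varepsilon_n\to0$ thus has a subsequence along which
$$u_0\rightsquigarrow A,\qquad A=\begin{cases}ce^{i\vartheta_\pm}/|\sigma|&\text{on an active edge},\\0&\text{otherwise}.\end{cases}\tag{5.6}$$
For $\beta>\pi$, no edge is active.

## 6. The limiting one-dimensional problem

Let $\iota=\pm$ be the sign of $\delta$. Put
$$\Phi(m)=\tfrac b2(m-\tfrac1b)^2,\quad r_\infty=b^{-1/2}\qquad(\iota=+),$$
$$\Phi(m)=\tfrac b2m^2+m,\quad r_\infty=0\qquad(\iota=-).$$
Define the energy density
$$\mathcal I(B)=a|B'|^2+b|A|^2|B|^2+\Phi(|A+B|^2-|A|^2).$$
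Its last term is at least $-\min(|A|^2,1/(2b))$, which is integrable for $A$ as in (5.6).

**Lemma 6.1.** *On $(0,\infty)$ let $A=0$ or $A=ce^{i\vartheta}/\sigma$. Put $J=0$ if $\iota=-$ and $A=0$, and $J=K_\iota/2$ otherwise.*

(i) $\liminf_{\Lambda\to\infty}\inf\big\{\int_0^\Lambda\mathcal I(B):B\in H^1(0,\Lambda),\,B(0)=0\big\}\ge J$.

(ii) *There are smooth $B$, zero near $0$ and constant of modulus $r_\infty$ near $\infty$, with $\int_0^\infty\mathcal I(B)$ arbitrarily close to $J$.*

*Proof.* We may take $\vartheta=0$. Put $Y=A+B$ and
$$\Psi(r)=\Big|\int_{r_\infty}^r2\sqrt{a\Phi(x^2)}\,dx\Big|.$$
The usual Modica–Mortola inequality reads
$$a|Y'|^2+\Phi(|Y|^2)\ge|(\Psi(|Y|))'|.\tag{6.1}$$

For (i) we may assume $\int_0^\Lambda\mathcal I(B)\le J+1$. Then at some point $\Lambda'\in[\Lambda/2,\Lambda]$ we have $\Phi(|Y|^2-A^2)\le C/\Lambda$. Hence $|Y(\Lambda')|\to r_\infty$ as $\Lambda\to\infty$, uniformly in $B$. Also $\int_{\Lambda'}^\Lambda\mathcal I(B)\ge-C/\Lambda$. If $A=0$, then (6.1) gives the lower bound $\Psi(0)=J$.

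Let $A=c/\sigma$. Expanding and using $bc^2=2a$, we find
$$\mathcal I(B)=a|Y'|^2+\Phi(|Y|^2)+a\Big(\frac{|Y|^2-|B|^2}\sigma\Big)'+\frac{ac^2}{\sigma^4}+\frac{\iota c^2}{\sigma^2}.$$
Integrate over $(\eta,\Lambda')$ and use (6.1). The terms at $\Lambda'$ tend to zero as $\Lambda\to\infty$. With $r=|Y(\eta)|$, the terms at $\eta$ are
$$\Psi(r)-\frac{a(r^2-|B(\eta)|^2)}\eta+\frac{ac^2}{3\eta^3}+\frac{\iota c^2}\eta .\tag{6.2}$$
For $r\ge r_\infty$,
$$\Psi(r)=\begin{cases}\sqrt{2ab}\,\big(\frac13r^3-\frac rb+\frac23b^{-3/2}\big),&\iota=+,\\[2pt] \frac{4\sqrt a}{3b}\big((1+\frac b2r^2)^{3/2}-1\big),&\iota=-.\end{cases}$$
In both cases, as $r\to\infty$,
$$\Psi(r)=\frac{2a}{3c}r^3-\iota cr+\tfrac12K_\iota+O(1/r).$$
Since $B\in H^1$ and $B(0)=0$, we have $B(\eta)=o(\sqrt\eta)$. So $r=c/\eta+x$ with $x=o(\sqrt\eta)$. The singular terms in (6.2) cancel, leaving $\frac12K_\iota+ax^2/\eta+o(1)$. This tends to $J$ as $\eta\to0$, which proves (i).

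Equality holds in (6.1) for the following monotone profiles $Y$:

| | $A=0$ | $A=c/\sigma$ |
|---|---|---|
| $\iota=+$ | $b^{-1/2}\tanh(\sigma/\sqrt{2a})$ | $b^{-1/2}\coth(\sigma/\sqrt{2a})$ |
| $\iota=-$ | $0$ | $\sqrt{2/b}\,/\sinh(\sigma/\sqrt a)$ |

So $B=Y-A$ has $\int_0^\infty\mathcal I(B)=J$. It is smooth up to $0$, with $B(0)=0$. At infinity, $B-r_\infty=O(1/\sigma)$ and $B'=O(\sigma^{-2})$. Replace it by
$$\tilde\chi(\sigma/\eta)\big(r_\infty+\chi(\sigma/\Lambda)(B-r_\infty)\big).$$
The new densities are bounded by $C/(1+\sigma^2)$. Dominated convergence as $\eta\to0$ and $\Lambda\to\infty$ proves (ii). $\square$

## 7. Proof of Theorem 2

### 7.1. The upper bound

Let $u_0$ be any minimizer of $\mathcal G_0$, with $k\in\{0,1,2\}$ active edges. Put $J_+=K_+$, $J_-=kK_-/2$ and
$$\mathcal E(\delta)=G(\delta)-G(0)+\delta\|u_0\|_2^2.$$
We claim that
$$\limsup_{\delta\to0^\iota}\varepsilon^{-3}\mathcal E(\delta)\le J_\iota .\tag{7.1}$$

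It suffices to work along a sequence for which (5.6) holds. On each half-line choose $B$ as in Lemma 6.1(ii). Let $V=\tilde\varepsilon\,\mathcal L_\varepsilon B$, where $\tilde\varepsilon=\sqrt b\,\|f\|_2\sim\varepsilon$ if $\delta>0$, and $\tilde\varepsilon=\varepsilon$ if $\delta<0$. Outside a bounded set, $V$ equals some $U^\vartheta$. Hence $G(\delta)\le\mathcal F_\delta[V+u_0]$.

Put $\mathcal R=(-D^2-\mu+|V|^2)V$. Then
$$\begin{aligned}\mathcal F_\delta[V+u_0]={}&\mathcal G_\delta[u_0]+\mathcal F_\delta[V]+2\operatorname{Re}\int\bar u_0\mathcal R\\&+\int\Big(|V|^2\rho_0+2(\operatorname{Re}\bar u_0V)^2+2\rho_0\operatorname{Re}\bar u_0V\Big).\end{aligned}$$
Indeed, this follows from (3.2) when $u_0$ is replaced by a smooth function of bounded support, and it extends by density. The first term is $G(0)-\delta\|u_0\|_2^2$.

Since $V$ vanishes on the support of $\nu$, formula (4.3) and Lemma 2.1 give
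$$\varepsilon^{-3}\mathcal F_\delta[V]\to\int_{\mathbb R}a|B'|^2+\Phi(|B|^2).$$
By (4.2), $\mathcal R$ is supported in a compact range of $\sigma\ne0$, up to $O(\varepsilon^\infty)$. On such ranges $\omega/\omega_0\to1$, because $\xi-\xi_0=o(\varepsilon)$. Therefore
$$\varepsilon^{-3}\int\bar u_0\mathcal R\to\int_{\mathbb R}\bar A\,(-aB''+b|B|^2B-\iota B).$$
In the last integral of the expansion, the region $\varepsilon|x|>\Lambda$ contributes $O(\varepsilon^3/\Lambda)$, by $|V|\le C\varepsilon$ and (5.3). On the annuli, the rescaled $u_0$ converges in $L^2$ and is bounded in $L^4$, so it converges in $L^3$. That integral, divided by $\varepsilon^3$, thus tends to
$$b\int_{\mathbb R}|A|^2|B|^2+2(\operatorname{Re}\bar AB)^2+2|A|^2\operatorname{Re}\bar AB .$$

Since $aA''=b|A|^2A$, the last term cancels $-2a\operatorname{Re}\int\bar AB''$. The remaining terms add up to $\int_{\mathbb R}\mathcal I(B)$. Lemma 6.1(ii) proves (7.1).

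### 7.2. Proof of (b)

Suppose $|v_n|\le1$, $\mathcal G_0[v_n]\to G(0)$, and $\int_{S\setminus S_R}|v_n|^2\le C/R$ for $R\ge1$. Then $v_n$ is bounded in $\mathcal H$ and precompact in $L^2$. By lower semicontinuity, its limit points minimize $\mathcal G_0$. In particular, by (5.3), the set of minimizers is compact in $L^2$. It does not contain $0$, since $G(0)<0$. So $M_\pm$ are attained and positive.

Take $\Lambda=1$ in Lemma 5.2 and put $v_\delta=\chi_1u_\delta$. By (5.2), $\int_{S\setminus S_R}|v_\delta|^2\le C/R$. Lemma 5.2 and (7.1) give, as $\delta\to0^\pm$,
$$\mathcal G_0[v_\delta]-\delta\|v_\delta\|_2^2-C\varepsilon^3\le G(\delta)\le G(0)-M_\pm\delta+C\varepsilon^3 .$$
Thus $\mathcal G_0[v_\delta]\to G(0)$, and all limit points of $\|v_\delta\|_2^2$ lie in $[M_-,M_+]$. Since $\mathcal G_0[v_\delta]\ge G(0)$, the left side is at least $G(0)-M_\pm\delta+o(\delta)$. This proves (b).

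### 7.3. Coercivity in cases (a) and (c)

Let $q_0[v]=q[v]+\int\rho_0|v|^2$. The equation for $u_0$ gives $q_0[v+\alpha u_0]=q_0[v]$ for all $\alpha\in\mathbb C$. We construct a subspace $\mathcal H_1$ such that
$$\mathcal H=\mathbb Cu_0+\mathcal H_1,\qquad N[v]^2\le Cq_0[v]\quad(v\in\mathcal H_1).\tag{7.2}$$
In particular, $q_0\ge0$ on $\mathcal H$.

In case (a), take $\mathcal H_1=\mathcal H$. By (2.3),
$$q_0[v]=\int P[v]+\int_\Sigma X|v|^2/|x|.$$
Since $X>0$, Lemma 4.1(b) and Poincaré's inequality on $S_1$ give (7.2).

In case (c), let $\psi_1$ be the bound state and $\mathcal H_1=\mathcal H\cap\psi_1^\perp$. Then $q\ge0$ on $\mathcal H_1$. Since $q[u_0]<0$, we have $u_0\notin\mathcal H_1$. By (2.3),
$$N[v]^2=q[v]+\int X|v|^2d|\nu|+\int_{S_1}|v|^2 .$$
For a large fixed $R$, the part of the middle term outside $S_R$ is at most $\frac14N[v]^2$, by Lemma 4.1(d).

By Lemma 4.1(b) and (c), $\||v|\|_{H^1(S_R)}\le C_RN[v]$. The embedding of $H^1(S_R)$ in $L^2(S_R)$ and its trace on $\Pi\cap S_R$ are compact. Also $\rho_0>0$ almost everywhere, since $u_0\ne0$ is real analytic in $S$. The usual compactness argument (Ehrling's lemma) gives
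$$\int_{S_R}X|v|^2d|\nu|+\int_{S_1}|v|^2\le\tfrac14N[v]^2+C\int\rho_0|v|^2 .$$
Together with $q\ge0$ on $\mathcal H_1$, this proves (7.2).

Now
$$\mathcal G_0[u]-G(0)=q_0[u]+\tfrac12\int(\rho-\rho_0)^2,$$
so $u_0$ is unique up to a phase. Reflection in $\Pi$ followed by complex conjugation preserves $\mathcal G_0$. Hence $\rho_0$ is symmetric and $k\in\{0,2\}$. By Proposition 5.4, the limit $\zeta$ exists and equals $k/2$.

### 7.4. The lower bound in cases (a) and (c)

Fix $\Lambda\ge1$ and let $u=u_\delta$. Write $\chi_1u=\alpha u_0+v$ with $v\in\mathcal H_1$, taking $\alpha=1$ in case (a). By (5.2), $\alpha$ is bounded. Lemma 5.2 is unchanged when $u$ is multiplied by a constant phase, so we may assume $\alpha\ge0$.

Put $\hat\rho=\rho-\rho_0$. We have $q[\chi_1u]=q_0[v]-\int\chi_1^2\rho_0\rho$. So Lemma 5.2 and (5.3) give
$$\mathcal E(\delta)\ge q_0[v]+\int\chi_1^2\big(\tfrac12\hat\rho^2-\delta\hat\rho+\tfrac12f^4\big)-C\varepsilon^3/\Lambda-C\varepsilon^4 .\tag{7.3}$$

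*Step 1: compactness.* On $S_{\Lambda/\varepsilon}$,
$$\hat\rho=(\alpha^2-1)\rho_0+2\alpha\operatorname{Re}(\bar u_0v)+|v|^2.$$
Integration over $S_1$ gives
$$|\alpha^2-1|\le C\big(\|\chi_1\hat\rho\|_2+N[v]+N[v]^2\big).$$
By (5.3), $\int_{S_R}(1+|x|^2)\rho_0\le CR$. Cauchy–Schwarz and Lemma 4.1(c) then give, for $1\le R\le\Lambda/\varepsilon$,
$$\int_{S_R}|\hat\rho|\le C\big(\|\chi_1\hat\rho\|_2+R^{1/2}N[v]+R^2N[v]^2\big).\tag{7.4}$$

Take $R=\eta/\varepsilon$ with $\eta<1$. By Lemma 5.1, $\int_{S\setminus S_R}\chi_1^2|\hat\rho|\le C_{\eta,\Lambda}\varepsilon$. Combining (7.1)–(7.4), we get
$$N[v]^2+\|\chi_1\hat\rho\|_2^2\le C_{\eta,\Lambda}\varepsilon^3+C\big(\varepsilon^2\|\chi_1\hat\rho\|_2+\eta^{1/2}\varepsilon^{3/2}N[v]+\eta^2N[v]^2\big).$$
Choosing one small $\eta$ and absorbing yields
$$N[v]^2+\|\chi_1\hat\rho\|_2^2\le C_\Lambda\varepsilon^3.$$
Hence $\alpha\to1$. Returning to (7.4), for every $\eta<1$ we have
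$$\limsup\varepsilon^{-1}\int_{S_{\eta/\varepsilon}}|\hat\rho|\le C_\Lambda\eta^{1/2}.\tag{7.5}$$
Along a subsequence of any sequence $\delta\to0^\iota$, we have $v\rightsquigarrow B$ as in Lemma 4.2 and $u_0\rightsquigarrow A$ as in (5.6). Therefore $\chi_1u\rightsquigarrow A+B$.

*Step 2: the quadratic term.* Localize $q_0[v]$ with $\chi(\varepsilon|x|/\eta)$ and $\tilde\chi(\varepsilon|x|/\eta)$. The inner part is non-negative, because $q_0\ge0$. To the outer part apply Lemma 4.1(e), Lemma 4.2 and Fatou's lemma. This gives
$$\liminf\varepsilon^{-3}q_0[v]\ge\int_{2\eta<|\sigma|<\Lambda}\big(a|B'|^2+b|A|^2|B|^2\big)-\frac C{\eta^2}\int_{|\sigma|<2\eta}|B|^2 .$$
Since $B(0)=0$, the last term is $O\big(\int_{|\sigma|<2\eta}|B'|^2\big)$, which tends to zero with $\eta$.

*Step 3: the potential term.* For $0<|\sigma|<2\Lambda$ put
$$\chi_\Lambda=\chi(|\sigma|/\Lambda),\qquad m=\chi_\Lambda^{-2}|A+B|^2-|A|^2.$$
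On the rescaled annulus $\eta<\varepsilon|x|<2\Lambda$, we have $\varepsilon^{-2}\chi_1^2\hat\rho\to\chi_\Lambda^2m\varphi^2$ in $L^1$, and the fan carries no mass in the limit. Also $\varepsilon^{-2}f^2\to\varphi^2/b$. Fatou's lemma and (7.5) give
$$\liminf\varepsilon^{-3}\int\chi_1^2\big(\tfrac12\hat\rho^2-\delta\hat\rho+\tfrac12f^4\big)\ge\int_{\eta<|\sigma|<2\Lambda}\chi_\Lambda^2\Phi(m)-C_\Lambda\eta^{1/2}.$$
Since $\Phi(m)\ge-|A|^2$, the range $|\sigma|>\Lambda$ contributes at least $-C/\Lambda$.

Insert Steps 2 and 3 in (7.3) and let $\eta\to0$:
$$\liminf\varepsilon^{-3}\mathcal E(\delta)\ge\int_{-\Lambda}^\Lambda\mathcal I(B)-C/\Lambda .$$
The infimum in Lemma 6.1(i) does not depend on the phase of $A$. Applying that lemma on both half-lines and letting $\Lambda\to\infty$, we obtain
$$\liminf_{\delta\to0^\iota}\varepsilon^{-3}\mathcal E(\delta)\ge J_\iota.$$
Together with (7.1), this proves (a) and (c).

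### 7.5. Proof of (d)

For $\beta\in[\pi/2,\pi)$, formula (2.3) and Lemma 4.1(d) give, with a uniform constant,
$$q[v]\ge\int P[v]-C\cos(\beta/2)\,N[v]^2.\tag{7.6}$$

*There is only one eigenvalue.* Let $Q=\{1<s<2,\ 0<t<1\}\subset S^+$. On $Q$ we have $|\nabla(v/(\varphi\omega_0))|^2\le CP[v]$. If $\int_Qv/(\varphi\omega_0)=0$, then Poincaré's inequality gives $\int_Q|v|^2\le C\int P[v]$. Lemma 4.1(b) and Poincaré's inequality on $S_3\cap\{d<1\}$ then give $N[v]^2\le C\int P[v]$, uniformly in $\beta$.

By (7.6), for $\beta$ close to $\pi$, the form $q$ is non-negative on a subspace of codimension one. So there is at most one eigenvalue below $\Theta_0$. By [KS] there is exactly one.

*The edges are active.* Suppose instead that $\beta_n\uparrow\pi$ and that the minimizers $u_n$ have $\zeta=0$. Then
$$\kappa_n=\max_{R\ge1}R\int_{S\setminus S_R}|u_n|^2$$
is positive, bounded by (5.3), and attained at some $R_n$.

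We first show that $R_n\to\infty$. Let $v_n=u_n/\|u_n\|_{L^2(S_1)}$. Since $q[v_n]<0$, (7.6) gives $\int P[v_n]\to0$. By Lemma 4.1(b) and Poincaré's inequality, $|v_n|/\varphi(d)$ is asymptotically constant on $S_R\cap\{d<1\}$ for every fixed $R$. The normalization bounds this constant below independently of $R$. Hence $\|v_n\|_2\to\infty$.

On the other hand, $\int_{S_R}|v_n|^2\le C(1+R^2)$ by Lemma 4.1(c). If $R_n\le\bar R$ along a subsequence, then for large $n$
$$2\bar R\int_{S\setminus S_{2\bar R}}|v_n|^2>\bar R\|v_n\|_2^2\ge R_n\int_{S\setminus S_{R_n}}|v_n|^2 .$$
This contradicts the choice of $R_n$. So $R_n\to\infty$.

Apply Lemma 5.3 with $\varepsilon_n=1/R_n$, along a subsequence with $\kappa_n\to\kappa$. By (5.4), the function $r\mapsto r\int_{|\sigma|>r}|A|^2$ is at most $1$ and equals $1$ at $r=1$. Thus $\kappa>0$, and this function is
$$\frac{c^2}\kappa\sum_\pm\frac r{r+\sigma_\pm},\qquad\sigma_\pm\in[0,\infty].$$
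It is strictly increasing unless both $\sigma_\pm\in\{0,\infty\}$. Since it is not zero, at least one $\sigma_\pm$ equals $0$.

On that edge, the function $m$ of Proposition 5.4 for $u_n$ satisfies $m(R_n)\to1$. By the uniform statement of that proposition, the edge is active for large $n$. This contradicts $\zeta=0$ and completes the proof of Theorem 2. $\square$

## References

[B] V. Bonnaillie, *On the fundamental state energy for a Schrödinger operator with magnetic field in domains with corners*, Asymptot. Anal. 41 (2005), 215–258.

[BF] V. Bonnaillie-Noël, S. Fournais, *Superconductivity in domains with corners*, Rev. Math. Phys. 19 (2007), 607–637.

[CG1] M. Correggi, E. L. Giacomelli, *Effects of corners in surface superconductivity*, Calc. Var. Partial Differential Equations 60 (2021), 236.

[CG2] M. Correggi, E. L. Giacomelli, *Almost flat angles in surface superconductivity*, Nonlinearity 34 (2021), 7633–7661.

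[CGK] M. Correggi, E. L. Giacomelli, A. Kachmar, *On the Ginzburg–Landau energy of corners*, arXiv:2403.11286.

[CR] M. Correggi, N. Rougerie, *On the Ginzburg–Landau functional in the surface superconductivity regime*, Comm. Math. Phys. 332 (2014), 1297–1343; erratum, 338 (2015), 1451–1452.

[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

[KS] A. Kachmar, M. Sundqvist, *Bound states for the magnetic Neumann Laplacian in planar sectors*, arXiv:2607.12600 (2026).

[LR] T. C. Lubensky, M. H. Rubin, *Critical phenomena in semi-infinite systems. II. Mean-field theory*, Phys. Rev. B 12 (1975), 3885–3901.
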